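\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\def\sech{\,{\rm sech}\,}
\def\so{{\mathfrak{so}}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\vf{{\mathcal X}}
\def\Orb{{\mathcal O}}
\def\eps{\epsilon}
\def\d{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Positive entropy on $SO(n)$ and the converse of Manakov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler flow of a diagonal quadratic hamiltonian on $\so(4)^*$ is known to be integrable in two cases: Manakov's case, and the case of two uncoupled tops. This paper proves that in every other case the flow has a horseshoe, and hence no fourth analytic integral. As a corollary, for every $n\geq4$, a diagonal left-invariant metric on $SO(n)$ with distinct coefficients is either a Manakov metric or has positive topological entropy.
\end{abstract}

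\keywords{Euler equations, Manakov metrics, entropy, nonintegrability}
\maketitle

\section{Introduction}

Identify $\so(n)^*$ with the skew-symmetric matrices $M=(M_{ij})$. A hamiltonian
$$H=\tfrac12\sum_{i<j}\lambda_{ij}M_{ij}^2,\qquad \lambda_{ij}\in\R,$$
is called \emph{diagonal}. If all $\lambda_{ij}>0$, it defines a left-invariant metric on $SO(n)$, whose geodesic flow has the Euler flow of $H$ as a factor. These metrics include the $n$-dimensional free rigid bodies.

\medskip\noindent
{\bf Question A}: \emph{Which diagonal metrics on $SO(n)$ have an analytically integrable geodesic flow, and which have zero topological entropy?}
\medskip

Manakov \cite{Man} and Mishchenko and Fomenko \cite{MF} proved integrability when
\begin{equation}\label{eq:man}
\lambda_{ij}=\frac{\eta_i-\eta_j}{\xi_i-\xi_j},\qquad \xi_1,\dots,\xi_n\ \text{distinct};
\end{equation}
see \cite{BJ} for a survey. For pairwise distinct $\lambda_{ij}$, Adler and van Moerbeke \cite{AvM} ($n=4$) and Haine \cite{Haine} showed that (\ref{eq:man}) is necessary for \emph{algebraic} complete integrability. That property requires the complex flow to linearize on abelian varieties, and its failure does not exclude further integrals. Veselov \cite{Ves}, following Kozlov and Onishchenko \cite{KO}, obtained a necessary condition for analytic integrability on $\so(4)$ by splitting separatrices. It leaves infinitely many hypersurfaces of coefficients undecided. Polynomial and rational fourth integrals were studied in \cite{MPS,PS,LYZ}. To my knowledge, Question A has remained open even for $n=4$ and polynomial integrals.

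To state the first result, let $n=4$ and put
\begin{gather*}
a=(\lambda_{23},\lambda_{13},\lambda_{12}),\qquad c=(\lambda_{14},\lambda_{24},\lambda_{34}),\qquad \sigma=a+c,\\
\Delta=a_1c_1(\sigma_3-\sigma_2)+a_2c_2(\sigma_1-\sigma_3)+a_3c_3(\sigma_2-\sigma_1).
\end{gather*}
The known integrable cases are Manakov's case $\Delta=0$ and the product case $a=c$. A \emph{horseshoe} will mean a hyperbolic closed orbit with a transverse homoclinic orbit, in an energy level of a four-dimensional coadjoint orbit.

\begin{theorem}\label{thm:main}
If $\Delta\neq0$ and $a\neq c$, then the Euler flow of $H$ on $\so(4)^*$ has a horseshoe. In particular, every real-analytic first integral is functionally dependent on $H$ and the two Casimirs.
\end{theorem}

The coefficients may coincide, vanish or change sign, so subriemannian metrics are included. Here is the consequence for Question A.

\begin{theorem}\label{thm:cor}
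Let $\lambda_{ij}>0$. Assume that $n=4$, or that $n\geq5$ and the $\lambda_{ij}$ are pairwise distinct. The following are equivalent:
\begin{enumerate}
\item the geodesic flow on $SO(n)$ is Liouville integrable with analytic integrals;
\item its topological entropy is zero;
\item $\Delta=0$ or $a=c$ (if $n=4$); the coefficients have the form (\ref{eq:man}) (if $n\geq5$).
\end{enumerate}
\end{theorem}

The new implication is $(2)\Rightarrow(3)$. The implication $(1)\Rightarrow(2)$ holds on every closed analytic riemannian manifold, by the recent preprints of Chen and Jiang \cite{CJ} and Liu, Liu and Zhang \cite{LLZ}. These are used nowhere else. For $n\geq5$ with repeated coefficients, the entropy is positive whenever some four indices satisfy the hypothesis of Theorem \ref{thm:main}; the other such metrics are not classified here.

The method comes from the work of Butler and Gelfreich \cite{BG} on the nilpotent group $T_4$. One rescales the directions normal to an invariant surface that carries a separatrix, and reads the splitting from a Legendre equation. For the related scattering criterion at a saddle-centre, see \cite{Ler,Rag,But}. In $\so(4)^*$ there are, up to symmetry, five invariant Euler tops, and hence five Legendre equations. Any one of them may be reflectionless, but their degrees satisfy the identity (\ref{eq:sum}), which forces one of the tests to succeed. For this to work in all cases, the criterion has to be extended from centres to weak saddles and degenerate equilibria. That is done in section \ref{sec:deg}.

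\section{The construction on $\so(4)^*$}

\subsection{Poisson geometry and symmetries}
Put $m=(M_{23},M_{31},M_{12})$, $p=(M_{14},M_{24},M_{34})$, $A={\rm diag}(a)$ and $C={\rm diag}(c)$. Up to the direction of time, the Euler equations are
\begin{equation}\label{eq:euler}
\dot m=m\times Am+p\times Cp,\qquad \dot p=p\times Am+m\times Cp .
\end{equation}
The Casimirs are $|m|^2+|p|^2$ and $(m,p)$. With $l=m+p$, $r=m-p$, $B=\frac12(A+C)$ and $D=\frac12(A-C)$, the equations become
\begin{equation}\label{eq:lr}
\dot l=l\times(Bl+Dr),\qquad \dot r=r\times(Br+Dl).
\end{equation}
The diagonal entries of $B,D$ are denoted by $b_i,d_i$.

Let $R_i$ rotate both $m$ and $p$ by $\pi$ about $e_i$. The group $\Gamma=\{1,R_1,R_2,R_3\}$ commutes with the flow, while $-1$ reverses it. All these maps preserve $H$ and the Casimirs. Call a closed orbit $L$ \emph{symmetric} if $-L=RL$ for some $R\in\Gamma$. Say that $W^u(L)$ \emph{crosses} $W^s(L')$ if, on a transversal to the flow in the energy level, they contain arcs with an isolated common point at which one arc passes from one side of the other to the opposite side.

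\begin{lemma}\label{lem:cycle}
If $L,L'$ are symmetric hyperbolic closed orbits and $W^u(L)$ crosses $W^s(L')$, then there is a horseshoe.
\end{lemma}

\begin{proof}
Write $L\to L'$ for the crossing. Then $RL\to RL'$ and $-RL'\to-RL$ for all $R\in\Gamma$. So each member of the finite set $\Gamma L\cup\Gamma L'$ has an arrow to a member of that set, and there is a cycle of crossings. By the theorem of Burns and Weiss \cite{BW}, a Poincar\'e map along such a cycle has a compact invariant set of positive entropy. This is a map of surfaces, so Katok's theorem \cite{Kat} gives a transverse homoclinic orbit.
\end{proof}

\subsection{The hamiltonians}
The existence of a horseshoe is unaffected by adding a constant to all $\lambda_{ij}$, multiplying them by a non-zero constant, or permuting the four indices. The permutations act by permuting the pairs $(a_i,c_i)$ and swapping the entries of an even number of them.

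The four coordinate subalgebras $\so(3)$ are invariant. Their coefficients are the \emph{triples}
$$\tau_0=(a_1,a_2,a_3),\quad \tau_1=(a_1,c_2,c_3),\quad \tau_2=(c_1,a_2,c_3),\quad \tau_3=(c_1,c_2,a_3).$$
Each of the six coefficients belongs to two triples. A triple is \emph{elliptic} if its entries are distinct and its median coefficient is strictly largest or strictly smallest in the other triple to which it belongs.

Let $W(x)=(x_2-x_1)(x_3-x_2)(x_3-x_1)=\sum_{\rm cyc}x_1^2(x_3-x_2)$. Then $\sum_jW(\tau_j)=\sum_{\rm cyc}(a_1^2+c_1^2)(\sigma_3-\sigma_2)$, and so
\begin{equation}\label{eq:sum}
W(\sigma)=2\Delta+\sum_{j=0}^3W(\tau_j).
\end{equation}
When the denominators are non-zero, define
$$N_j=\Delta/W(\tau_j),\qquad N_*=-\Delta/W(\sigma).$$
The three operations above permute the $N_j$ and fix $N_*$.

\medskip\noindent{\bf Remark.}
Identity (\ref{eq:sum}) reads $N_*^{-1}+\sum N_j^{-1}=-2$. Relations of this kind among Kovalevskaya exponents were used for homogeneous potentials by Maciejewski and Przybylska \cite{MP}.

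\subsection{Two rescalings}
A top with distinct coefficients can be normalized to have coefficients $(-u,0,v)$, where $u,v>0$ and $uv=1$. Write $S=\sech t$ and $T=\tanh t$. On the unit sphere this top has saddles $\pm e_2$ with exponents $\pm1$, joined by
$$\gamma(t)=Se+Te_2,\qquad e=(\sqrt v,0,-\sqrt u)/\sqrt{u+v}.$$

If $a$ is so normalized, put $p=\eps P$ in (\ref{eq:euler}):
\begin{equation}\label{eq:I}
\dot m=m\times Am+\eps^2P\times CP,\qquad \dot P=P\times Am+m\times CP.
\end{equation}
This system is considered on $|m|^2+\eps^2|P|^2=1$, $(m,P)=k$. It has the integral $h=(Am,m)+\eps^2(CP,P)$.

If instead $b$ is so normalized, put $r=\eps P$ in (\ref{eq:lr}):
\begin{equation}\label{eq:II}
\dot l=l\times(Bl+\eps DP),\qquad \dot P=P\times(Dl+\eps BP).
\end{equation}
This system is considered on $|l|=|P|=1$. It has the integral $h=(Bl,l)+2\eps(Dl,P)+\eps^2(BP,P)$.

Denote either vector field by $\vf_\eps$. For small $\eps>0$ it is the Euler field on a four-dimensional coadjoint orbit, and $h$ is a multiple of $H$. For $\eps=0$ it is a skew product over the top, with a plane or a sphere as fibre.

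\section{Analysis of $\vf_\eps$}

\subsection{The normally hyperbolic manifolds and their splitting}\label{ssec:nhim}
In the case (\ref{eq:I}), assume in this subsection that $\tau_0$ is elliptic, that is, $c_1c_3>0$. In both cases $\vf_0$ then acts on the fibres over $\pm e_2$ by isometries of a suitable metric. So these fibres are normally hyperbolic to every order. By \cite{Fen,HPS} they persist as surfaces $\Lambda_\eps^\pm$, and their invariant manifolds and strong foliations are $C^r$ jointly in the point and $\eps$, for any fixed $r$. When the fibre is a plane we work over a large disc and cut off outside it, as for a centre manifold.

Suppose that, for some $j$, the restrictions of $\eps^{-j}h$ to $\Lambda^\pm_\eps$ converge in $C^1$ to functions $G_\pm(P)$. For $P$ in the fibre over $e$, let $(\gamma(t),P(t))$ be its orbit under $\vf_0$, and put
$$Q_\pm(P)=\lim_{t\to\pm\infty}G_\pm(P(t)).$$
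The difference $Q_+-Q_-$ is the Melnikov function.

\begin{lemma}\label{lem:mel}
Suppose that $Q_-=Q_+=E$ and $\d Q_-\wedge\d Q_+\neq0$ at some point, where $E$ is a regular value of $G_\pm$. Suppose also that each level $\{G_\pm=E\}$ is a circle, or a pair of opposite ovals around a coordinate axis. Then there is a horseshoe.
\end{lemma}

\begin{proof}
Let $\Pi$ be the section $m_2=0$ (resp.\ $l_2=0$) near the fibre over $e$. The fibre coordinate $P$ and $h$ are coordinates on $\Pi$. The traces of $W^u(\Lambda_\eps^-)$ and $W^s(\Lambda_\eps^+)$ on $\Pi$ are graphs $h=f_-(P)$ and $h=f_+(P)$. Since $h$ is constant on strong leaves, $f_\pm$ is the value of $h$ at the foot of the leaf. Hence $\eps^{-j}f_\pm\to Q_\pm$ in $C^1$.

For small $\eps>0$, the components of $\Lambda^\pm_\eps\cap\{h=\eps^jE\}$ are hyperbolic closed orbits. They are symmetric, because $-1$ moves each of them to the same component as $R_1$ or $R_3$ does. Their unstable and stable manifolds contain the curves $f_-=\eps^jE$ and $f_+=\eps^jE$, which meet transversally. Apply Lemma \ref{lem:cycle}.
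\end{proof}

\subsection{The Legendre functions}
Let $N=\nu(\nu+1)$ be real and $0\leq{\rm Re}\,\kappa<1$. The equation
\begin{equation}\label{eq:leg}
\ddot\chi=(\kappa^2-NS^2)\chi
\end{equation}
has the solution $\chi_\kappa=\exp(\kappa t)\,{}_2F_1(-\nu,\nu+1;1+\kappa;\frac{1+T}2)$. As $t\to-\infty$ it equals $\exp(\kappa t)(1+O(\exp2t))$. For $\kappa\neq0$, Gauss's connection formula gives
\begin{equation}\label{eq:conn}
\begin{gathered}
\chi_\kappa(t)={\mathcal A}\,\chi_{-\kappa}(-t)+{\mathcal B}\,\chi_\kappa(-t),\\
{\mathcal A}=\frac{\Gamma(\kappa)\Gamma(1+\kappa)}{\Gamma(\kappa-\nu)\Gamma(\kappa+\nu+1)},\qquad {\mathcal B}=\frac{\sin\pi\nu}{\sin\pi\kappa}.
\end{gathered}
\end{equation}
If $\kappa^2$ is real, define quadratic forms on the plane of real solutions by
$$J_\pm(\chi)=\lim_{t\to\pm\infty}(\dot\chi^2-\kappa^2\chi^2).$$
The limits exist because the derivative $-2NS^2\chi\dot\chi$ is integrable.

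\begin{lemma}\label{lem:leg}
Assume that $N<0$, or that $\nu\notin\Z$ and $\kappa\notin\R$. If $\kappa\neq0$, then ${\mathcal{AB}}\neq0$. If $\kappa^2$ is real, there is a real solution at which $J_-=J_+\neq0$ and $\d J_-\wedge\d J_+\neq0$.
\end{lemma}

\begin{proof}
If $N<0$ then $-1<{\rm Re}\,\nu<0$; otherwise $\nu$ is real. In both cases $\nu\notin\Z$ and no gamma function in (\ref{eq:conn}) is at a pole. This proves the first claim.

Extend $J_\pm$ to complex solutions. Then $J_-(\chi_\kappa)=0$, while $J_+(\chi_\kappa)=-4\kappa^2{\mathcal{AB}}\neq0$ for $\kappa\neq0$. For $\kappa=0$, the logarithmic singularity of ${}_2F_1$ at $1$ gives $J_+(\chi_0)=4\pi^{-2}\sin^2\pi\nu\neq0$. Thus $J_+\neq\pm J_-$. Since (\ref{eq:leg}) is even in $t$,
$$J_\pm=j_0\chi(0)^2\pm2j_1\chi(0)\dot\chi(0)+j_2\dot\chi(0)^2 .$$
Therefore $j_1\neq0$ and $(j_0,j_2)\neq0$. Take an even solution if $j_0\neq0$, and an odd one otherwise.
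\end{proof}

\subsection{The coordinate tops}
Consider (\ref{eq:I}) with $\eps=0$ and $m=\gamma$, for arbitrary $c$. Put $n=e\times e_2$ and $\gamma^\perp=Se_2-Te$, and write $P=k\gamma+\chi\gamma^\perp+\psi n$. Let
$$c_n=(Cn,n)=\frac{uc_1+vc_3}{u+v},\qquad \kappa^2=-c_1c_3 .$$

\begin{lemma}\label{lem:nve}
The function $\chi$ satisfies
\begin{equation}\label{eq:nve}
\ddot\chi=(\kappa^2-N_0S^2)\chi-kN_0ST .
\end{equation}
If $c_n\neq0$, then $(\chi,\dot\chi)$ are affine coordinates on the fibre, and
\begin{equation}\label{eq:energy}
c_n(CP,P)=\dot\chi^2-\kappa^2(kS-T\chi)^2+c_nc_2(S\chi+kT)^2 .
\end{equation}
\end{lemma}

\begin{proof}
As $Ae=-n$, each vector of the positive frame $(\gamma,\gamma^\perp,n)$ solves $\dot\xi=\xi\times A\gamma$. Hence $\dot\chi=-(CP,n)$ and $\dot\psi=(CP,\gamma^\perp)$. Put $c_e=(Ce,e)$ and $c'=(Ce,n)=(c_1-c_3)/(u+v)$, so that $c_nc_e-c'^2=-\kappa^2$. With $P_e=(P,e)=kS-T\chi$ and $P_2=S\chi+kT$, we have
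$$\dot\chi=-c_n\psi-c'P_e,\quad \dot\psi=c_2SP_2-T(c'\psi+c_eP_e),\quad \dot P_e=-SP_2-T\dot\chi .$$
The first equation gives the claim about coordinates and, on completing the square, (\ref{eq:energy}). Differentiating it gives
$$\ddot\chi=-\kappa^2TP_e+(c'-c_nc_2)SP_2=\kappa^2\chi-(\kappa^2+c_nc_2-c')SP_2 .$$
Finally, $\kappa^2+c_nc_2-c'=\Delta/(u+v)=N_0$.
\end{proof}

\begin{lemma}\label{lem:ell}
If $\Delta\neq0$ and some elliptic triple $\tau_j$ has $N_j<6$, there is a horseshoe.
\end{lemma}

\begin{proof}
We may assume that $j=0$ and that $a$ is normalized. Then $c_n\neq0$ and $\kappa=i\omega$ with $\omega>0$. On $\Lambda_\eps^\pm$ we have $m=\pm e_2+O(\eps^2)$, so $\eps^{-2}h\to(CP,P)$. The regular levels of this function are ellipses. By (\ref{eq:energy}), $c_nQ_\pm$ is the limit of $\dot\chi^2+\omega^2\chi^2$ at $\pm\infty$, plus the constant $c_nc_2k^2$.

If $N_0\neq2$, then $\nu\notin\Z$. Take $k=0$ and apply Lemmas \ref{lem:leg} and \ref{lem:mel}.

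If $N_0=2$, the homogeneous equation is solved by $(i\omega-T)\exp(i\omega t)$, so $J_-=J_+=:J$ is a positive definite form. Take $k=1$, and let $\chi^\pm$ be the solution of (\ref{eq:nve}) that decays at $\pm\infty$. Then $c_nQ_\pm=J(\chi-\chi^\pm)+c_nc_2$. If $\chi^+=\chi^-$, the forcing term is orthogonal to all homogeneous solutions. But
$$\int_\R ST\,(i\omega-T)\exp(i\omega t)\,\d t=-\frac\pi2(1+\omega^2)\sech\frac{\pi\omega}2\neq0 .$$
So the levels of $Q_-$ and $Q_+$ are congruent ellipses with different centres. Large ones meet transversally, and Lemma \ref{lem:mel} applies.
\end{proof}

\subsection{The top on a simple factor}

\begin{lemma}\label{lem:fac}
Let $\Delta\neq0$ and $\sigma_1<\sigma_2<\sigma_3$. There is a horseshoe if $a_2\neq c_2$ and $N_*<2$, or if $a\neq c$ and $N_*<0$.
\end{lemma}

\begin{proof}
Use (\ref{eq:II}). Put $\alpha=|De|$ and $\beta=d_2$. Direct substitution gives
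$$\alpha^2=\frac{vd_1^2+ud_3^2}{u+v},\qquad 4N_*=\alpha^2-\beta^2-1 .$$
Along $\gamma$ the limiting equation is $\dot P=P\times(S\,De+\beta Te_2)$.

\smallskip
\emph{Case 1: $\alpha\beta\neq0$.} This is essentially Veselov's case, and the equation is the two-level model of Demkov and Kunike \cite{DK}. Here $j=1$ and $G_\pm=\pm2\beta P_2$, so $Q_\pm$ are non-zero linear functions. Lift the equation to ${\bf C}^2$, with $P_2=|\zeta_1|^2-|\zeta_2|^2$:
$$\dot\zeta_1=\tfrac i2(\beta T\zeta_1+\alpha S\zeta_2),\qquad \dot\zeta_2=\tfrac i2(\alpha S\zeta_1-\beta T\zeta_2).$$
Put $\chi=S^{-1/2}\zeta_1$ and $\kappa=\frac12(1+i\beta)$. Then $\dot\chi-\kappa T\chi=\frac{i\alpha}2S^{1/2}\zeta_2$, and $\chi$ solves (\ref{eq:leg}) with $N=N_*$.

For $\chi=\chi_\kappa$ we have $\zeta_1\to0$ at $-\infty$. At $+\infty$, $|\zeta_1|$ and $|\zeta_2|$ tend to positive multiples of $|{\mathcal A}|$ and $|{\mathcal B}|$, which are non-zero by Lemma \ref{lem:leg}. So a solution that starts on the axis $\R e_2$ does not end on it, and $Q_-,Q_+$ are linearly independent. Apply Lemma \ref{lem:mel} with $E=0$.

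\smallskip
\emph{Case 2: $\alpha=0$, $\beta\neq0$.} Now $\Lambda^\pm_\eps=\{l=\pm e_2\}$. On $\Lambda_\eps^-$, $h$ equals $g(P)=-2\eps\beta P_2+\eps^2(BP,P)$. Along any solution,
$$\dot g=2\eps^2\beta(u+v)(1+l_2)P_1P_3 .$$
The function $f_-$ in the proof of Lemma \ref{lem:mel} is $g-\int_{-\infty}^0\dot g\,\d t$. At the point $P=(\cos\theta,0,\sin\theta)$, the limiting solution has angle $\theta+\beta\log\cosh t$. Dominated convergence gives
\begin{gather*}
\eps^{-2}f_-\to\frac{v-u}2-\frac{u+v}2\,{\rm Re}\big(I(2i\beta)\exp2i\theta\big),\\
I(s)=1-s\int_0^\infty(1-T)\cosh^st\,\d t=\sqrt\pi\,\frac{\Gamma(1-s/2)}{\Gamma((1-s)/2)} .
\end{gather*}
The last equality is a beta integral for ${\rm Re}\,s<0$, and extends analytically to ${\rm Re}\,s<2$. Thus $I(2i\beta)\neq0$.

Since $\eps^{-1}f_-\to-2\beta P_2$ in $C^1$, the curve $f_-=\frac12\eps^2(v-u)$ is a graph $P_2=\varphi(\theta)$. By the limit above, $\varphi$ changes sign. This graph lies on the unstable manifold of a symmetric closed orbit, so $\varphi$ is analytic. The reversing map $-R_2$ carries it to the graph $P_2=-\varphi(\theta)$, which lies on a stable manifold. The two graphs cross, and Lemma \ref{lem:cycle} applies.

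\smallskip
\emph{Case 3: $\beta=0$.} The hypothesis gives $0<\alpha<1$. On $\Lambda^\pm_\eps$ we have $\dot P=O(\eps)$, hence $\dot l=O(\eps^2)$, and hence $l_i=-\eps d_iP_i/b_i+O(\eps^2)$ for $i=1,3$. So $j=2$ and
$$G_\pm=G=G_1P_1^2+G_3P_3^2,\qquad G_i=b_i-d_i^2/b_i .$$
Take orthonormal coordinates $(X,Y)$ on $e_2^\perp$, with the $X$-axis along $De$, and write $G=g_{11}X^2+2g_{12}XY+g_{22}Y^2$. Between $t=0$ and $t=\pm\infty$, $P$ turns about the $X$-axis by $\pm\phi$, where $\phi=\pi\alpha/2$. With a suitable sign of $Y$,
\begin{gather*}
Q_\pm=G(X,Y\cos\phi\pm P_2\sin\phi),\\
Q_+-Q_-=4P_2\sin\phi\,(g_{12}X+g_{22}Y\cos\phi).
\end{gather*}
If $g_{12}=g_{22}=0$, then $G_1d_3=G_3d_1=0$. As $\alpha\neq0$, this forces $G_1=G_3=0$ and so $\alpha=1$, which is excluded. Hence $Q_+=Q_-$ exactly on two distinct great circles. If $Q_+$ is non-constant on one of them, Lemma \ref{lem:mel} applies at a generic point of that circle.

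Suppose that $Q_+$ is constant on both. The circle $P_2=0$ gives $g_{12}=0$ and $g_{11}=g_{22}\cos^2\phi$. The other circle is then $Y=0$, and gives $g_{11}=g_{22}\sin^2\phi$. So $\alpha=\frac12$ and $g_{22}=2g_{11}\neq0$, and $De$ is parallel to $e_1$ or $e_3$. But then $(g_{11},g_{22})$ equals $(\frac{v-3u}4,v)$ or $(\frac{3v-u}4,-u)$, and neither pair has $g_{22}=2g_{11}$.
\end{proof}

\section{The case of a weak saddle or a degenerate equilibrium}\label{sec:deg}

Write $a=(-u,0,v)$ and $c=(y,z,-x)$, with $u,v>0$. Then
\begin{equation}\label{eq:delta}
\begin{aligned}
\Delta&=-vx(\sigma_2-\sigma_1)-uy(\sigma_3-\sigma_2)\\
&=x(u+v)(y-v)+(z-v)(uy-vx)\\
&=uy(x+z)+vx(y-z)-uv(x+y).
\end{aligned}
\end{equation}
Throughout this section we assume that
\begin{equation}\label{eq:hyp}
\Delta<0,\qquad x\geq0,\qquad 0\leq z\leq y,\qquad xy<uv,\qquad uy\neq vx .
\end{equation}
Scale so that $uv=1$; then $\kappa=\sqrt{xy}\in[0,1)$. We work on the coadjoint orbit $\Orb$ given by $|m|^2+|p|^2=1$ and $(m,p)=0$, with $h=2H$.

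Put $\bar m=(p_1,m_2,p_3)$ and $w=(m_1,p_2,m_3)$, so that $w\perp\bar m$ on $\Orb$. The sphere $\Lambda=\{w=0\}$ carries the top $\tau_2$, whose closed orbits are symmetric. Its level $Z=\Lambda\cap\{h=0\}$ consists of one or two great circles through the equilibria $m=\pm e_2$. The nearby closed orbits do not stay close to these equilibria, so we need a cone field along all of $Z$.

\subsection{A cone field}

\begin{lemma}\label{lem:cone}
Near $Z$ there are continuous fields of norms and of open double cones on the planes $\bar m^\perp$, such that the following hold in $V=\{|h|\leq\delta,\ \|w\|\leq\delta\}$ for small $\delta$.
\begin{enumerate}
\item The open cone is forward invariant, and $\|w\|$ does not decrease while $w$ is in the closed cone.
\item At $m=-e_2$ the open cone contains the unstable eigenline, and the closed cone does not contain the stable one.
\item The closed orbits in $\Lambda\cap V$ are hyperbolic. If an orbit with $h\neq0$ stays in $V$ and in the closed cone for all negative time, then $w\to0$ as $t\to-\infty$.
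\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:euler}), $w$ solves a linear equation whose coefficients depend on $\bar m$, and $\bar m$ follows the top up to $O(|w|^2)$. If the linear equation is uniformly hyperbolic over $Z$, an adapted norm and an unstable cone field therefore have all the stated properties.

Suppose that $xy>0$. Then $Z$ consists of two equilibria, with normal exponents $\pm1$, and four separatrices. By the theorem of Sacker and Sell \cite{SS}, hyperbolicity follows if no non-zero solution along a separatrix is bounded. Apply Lemma \ref{lem:nve} to $\tau_2$, with $k=0$. The corresponding $c_n$ is a non-zero multiple of $uy-vx$, and the equation is
$$\ddot\chi=\frac1{xy}\Big(uv+\frac{\Delta}{x+y}S^2\Big)\chi .$$
The coefficient is positive by the last line of (\ref{eq:delta}), so no non-zero solution is bounded.

Suppose that $x=0$ and $z>0$. Then $Z$ is the circle of equilibria $p_1=0$. The normal exponents are $\pm(uvm_2^2+uzp_3^2)^{1/2}\neq0$, so the equation is again hyperbolic.

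In the remaining case $z=xy=0$, and uniform hyperbolicity fails. Changing the sign of $H$ and exchanging the axes $1$ and $3$ if necessary, we may assume $y=0<x$. Then $Z$ is the circle $p_3=0$. Put $\rho=m_2^2+p_1^2$, $q=m_1m_2-p_1p_2$ and $g=um_2p_1p_3/\rho$. Near $Z$, the pair $(q,m_3)$ gives coordinates on $\bar m^\perp$, and $\rho m_1=qm_2-m_3p_1p_3$. From (\ref{eq:euler}),
\begin{align*}
\dot q&=gq+\big[v(\rho-p_2^2)-(u+v)m_1^2-up_1^2p_3^2/\rho\big]m_3,\\
\dot m_3&=-gm_3+(um_2^2/\rho)\,q .
\end{align*}
The bracket is close to $v$. So the cone $qm_3>0$ is forward invariant, and it satisfies (2).

The function $\Phi=um_2^2/(2x\rho)$ satisfies $\dot\Phi=g+O(|w|)m_3$. Define $\|w\|=\exp(-\Phi)|q|+\exp(\Phi)|m_3|$. In the closed cone,
$$\tfrac{\d}{\d t}\|w\|\geq c_0(|m_3|+m_2^2|q|)$$
for some $c_0>0$. This proves (1). Its linearization shows that each closed orbit has a multiplier of modulus greater than one.

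Finally, let an orbit as in (3) have $\lim_{t\to-\infty}\|w\|>0$. On its $\alpha$-limit set $\|w\|$ is constant, so $m_3=m_2=0$ there. Then $(m,p)=0$ gives $m_1=0$, and $\dot m_2=0$ gives $p_3=0$. Hence $h=0$, a contradiction.
\end{proof}

\subsection{The crossing}

\begin{lemma}\label{lem:sad}
Under (\ref{eq:hyp}) there is a horseshoe.
\end{lemma}

\begin{proof}
Take $k=0$ in (\ref{eq:I}), and put $Q_\pm=\lim_{t\to\pm\infty}(CP(t),P(t))$. Here $c_n\neq0$, $\kappa<1$ and $N_0<0$. By (\ref{eq:energy}), $c_nQ_\pm=J_\pm$. By Lemma \ref{lem:leg}, there are $E\neq0$, $\eta>0$ and a square $\Sigma$ in the fibre over $e$ on which $Q_-,Q_+$ are coordinates, each ranging over $[E-\eta,E+\eta]$. For small $\eps$, identify $\Sigma$ with a part of the section $\{m_2=0,\ h=\eps^2E\}$ by means of $(p_2,(p,n))=\eps(\chi,\psi)$. We locate the unstable manifold in $\Sigma$ by Wa\.zewski's method.

\smallskip
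\emph{Step 1: exits.} Fix a large $t_0$. For small $\eps$, every orbit through $\Sigma$ is, at time $-t_0$, in the interior of $V$ and in the open cone. In backward time it stays in the interior of $V$ for as long as it stays in the closed cone. The planes $\bar m^\perp$ are oriented, so an orbit that leaves the closed cone does so through a left or a right edge. It cannot have touched an edge of the other kind on the way, since the open cone is forward invariant. So the two kinds of exit define disjoint open subsets of $\Sigma$. Let $K_-$ be the compact set of points that never exit.

\smallskip
\emph{Step 2: if $|Q_--E|\geq\eta/2$ and $\eps$ is small, the orbit exits, and the two signs of $Q_--E$ give opposite edges.} Choose $\kappa<\kappa_1<\kappa_2<1$. Near $m=-e_2$ we have $p_2=O(|w||p|)$. Thus $(m_1,m_3)$ and $(p_1,p_3)$ solve linear systems close to constant systems with exponents $\pm1$ and $\pm\kappa$. Follow the backward orbit for as long as it stays in the closed cone and in a small neighbourhood $U$ of the equilibrium. During this time, by Lemma \ref{lem:cone}(2),
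\begin{equation}\label{eq:bounds}
|w|=O(\exp(-\kappa_2|t|)),\qquad |p|=O(\eps\exp(\kappa_1|t|)),
\end{equation}
and consequently
$$\tfrac{\d}{\d t}(Am,m)=2(Am,p\times Cp)=O(|w|^2|p|^2)=O\big(\eps^2\exp(-2(\kappa_2-\kappa_1)|t|)\big).$$
On bounded time intervals, $\eps^{-2}(Am,m)\to E-(CP(t),P(t))$. Hence there is $t_1$, independent of small $\eps$, such that
\begin{equation}\label{eq:sign}
|\eps^{-2}(Am,m)-(E-Q_-)|<\eta/4
\end{equation}
on the part $t\leq-t_1$ of this orbit segment. The segment extends beyond $-t_1$ when $\eps$ is small.

Since $(Am,m)=O(|w|^2)$, the estimates (\ref{eq:bounds}) and (\ref{eq:sign}) give $|t|\leq\kappa_2^{-1}\log(1/\eps)+O(1)$. Up to that time, $|p|=O(\eps^{1-\kappa_1/\kappa_2})$. So the orbit leaves the cone while it is still in $U$. Now $(Am,m)$ is a non-zero multiple of the product of the unstable and stable components of $(m_1,m_3)$. Its sign therefore determines the edge, and (\ref{eq:sign}) proves the claim.

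\smallskip
\emph{Step 3: conclusion.} The set $K_-$ lies in the strip $|Q_--E|<\eta/2$ and separates the sides $Q_-=E\pm\eta$. So it contains a continuum that joins the other two sides. By Lemma \ref{lem:cone} and Dini's theorem, $w\to0$ uniformly along the backward orbits of $K_-$. Hence $K_-$ lies in a compact part of the unstable manifolds of the two closed orbits that form $\Lambda\cap\{h=\eps^2E\}$. The continuum thus contains a regular analytic arc of some $W^u(L)$ that joins the sides $Q_+=E\pm\eta$.

Reversing time gives a regular analytic arc of some $W^s(L')$, in the strip $|Q_+-E|<\eta/2$, that joins the sides $Q_-=E\pm\eta$. Neither arc contains an endpoint of the other. By analyticity they have finitely many common points, and by the Jordan curve theorem they cross at one of them. Apply Lemma \ref{lem:cycle}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
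Suppose that $\Delta\neq0$, $a\neq c$, and there is no horseshoe. Lemma \ref{lem:fac} gives $W(\sigma)/\Delta\leq0$. By (\ref{eq:sum}), some triple has $W(\tau_j)/\Delta<0$. We may take it to be $a=(-u,0,v)$, with $u,v>0$. Then
$$\Delta<0,\qquad W(\sigma)\geq0,$$
and, writing $c=(y,z,-x)$,
$$\tau_1=(-u,z,-x),\qquad \tau_2=(y,0,-x),\q\tau_3=(y,z,v).$$
By Lemma \ref{lem:ell},
\begin{equation}\label{eq:star}
0<W(\tau_j)/\Delta\leq\tfrac16\quad\text{for every elliptic triple.}
\end{equation}
In particular $\tau_0$ is not elliptic, so $xy\geq0$. Note also that if $\sigma_3-\sigma_1=u+v-x-y$ is positive, then $W(\sigma)\geq0$ gives $\sigma_1\leq\sigma_2\leq\sigma_3$.

If $x,y\leq0$, this observation and (\ref{eq:delta}) give $\Delta\geq0$. Hence $x,y\geq0$. Changing the sign of $H$ and exchanging the axes $1$ and $3$ replaces $(u,v,x,y,z)$ by $(v,u,y,x,-z)$. So we may assume $z\geq0$. We now use (\ref{eq:star}) three times.

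\begin{itemize}
\item If $x>u$, then $\tau_1$ is elliptic and $W(\tau_1)>0$. Hence $x\leq u$.
\item Let $y>v$. If $z<v$, then $\tau_3$ is elliptic and $W(\tau_3)>0$. If $z\geq v$, the second line of (\ref{eq:delta}) gives $\Delta\geq0$. Hence $y\leq v$.
\item Since $\Delta\neq0$, we have $(x,y)\neq(u,v)$. So $xy<uv$ and $\sigma_1<\sigma_3$, whence $z\leq v-x$. Equality $z=v$ would give $x=0$ and $\Delta=0$, so $z<v$. If $z>y$, then $\tau_3$ is elliptic and $W(\tau_3)>0$. Hence $z\leq y$.
\end{itemize}

Lemma \ref{lem:sad} now forces $uy=vx$. Thus $x=\mu u$ and $y=\mu v$ with $0<\mu<1$, and $\Delta=-\mu(1-\mu)uv(u+v)$. The triple $\tau_1$ is elliptic, and $\tau_3$ is elliptic or has $W(\tau_3)=0$. Moreover,
$$\frac{W(\tau_0)+W(\tau_2)}\Delta=-\frac{1+\mu+\mu^2}\mu<-3 .$$
By (\ref{eq:sum}) and (\ref{eq:star}), $W(\sigma)/\Delta<2-3+\frac13$. So $\sigma_1<\sigma_2<\sigma_3$ and $0<N_*<\frac32$. Lemma \ref{lem:fac} forces $z=0$. But then
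$$\frac{W(\tau_1)}\Delta=\frac{u^2}{v(u+v)},\qquad \frac{W(\tau_3)}\Delta=\frac{v^2}{u(u+v)},$$
and one of these is at least $\frac12$. This contradicts (\ref{eq:star}), so a horseshoe exists.

The horseshoe persists for all nearby values of $H$ and the Casimirs. On each of these three-dimensional levels, an analytic integral is constant on an unstable manifold that accumulates on itself. It is therefore constant on the corresponding component of the regular part of the level \cite{Mos}. So it is dependent on $H$ and the Casimirs on an open set, and by analyticity everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cor}]
The implication $(3)\Rightarrow(1)$ is classical \cite{Man,MF}. For $n=4$, the Euler flow has a quadratic fourth integral in both cases \cite{MPS}. Together with $H$, the Casimirs and one right-invariant linear integral from each simple factor, it gives a complete commuting family; the bi-invariant metric preserves any such family. The implication $(1)\Rightarrow(2)$ is \cite{CJ,LLZ}.

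Assume (2). Any four indices span an invariant subalgebra $\so(4)$. By homogeneity, a horseshoe in it could be scaled to the unit energy level, and would give the geodesic flow positive entropy. For $n=4$, Theorem \ref{thm:main} therefore gives (3). For pairwise distinct coefficients, it gives $\Delta=0$ for every four indices.

It remains to deduce (\ref{eq:man}). The equation $\Delta=0$ says that the three quadratics $(X-a_i)(X-c_i)$ are linearly dependent. By Desargues' involution theorem, this holds for the slopes of the three pairs of opposite sides of any complete quadrangle.

Choose two points $O_1,O_2$ on a line of slope $\lambda_{12}$. For $i\geq3$, let $O_i$ be the intersection of the lines through $O_1$ and $O_2$ with slopes $\lambda_{1i}$ and $\lambda_{2i}$. Let $3\leq i<j$. No three of $O_1,O_2,O_i,O_j$ are collinear. The quadratics with roots $\{\lambda_{1i},\lambda_{2j}\}$ and $\{\lambda_{1j},\lambda_{2i}\}$ have no common root, so exactly one member of their pencil vanishes at $\lambda_{12}$. Its other root is $\lambda_{ij}$, because $\Delta=0$. It is also the slope of $O_iO_j$, by Desargues' theorem. Writing $O_i=(\xi_i,\eta_i)$ gives (\ref{eq:man}).
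\end{proof}

\end{document}
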